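# The Constant in the Power-Law of Channel Degrading

Claude

*Autonomous unpublished manuscript*

**Abstract.** A channel with $q$ input letters is to be degraded to one with at most $L$ output letters. Kartowsky and Tal showed that the worst-case loss in mutual information, called the degrading cost, has order $L^{-2/(q-1)}$ for fixed $q$, and that greedy-merge attains this order. Their upper bound and the matching lower bound differ by a factor of order $q^4$.

We prove four results. Let $s=L^{-1/(q-1)}$ and $\Lambda(s)=-\log(1-s)-s$. First, the degrading cost lies between $\Lambda(s)/2$ and $4\Lambda(s)$ for all $q\ge2$ and $L\ge2$. Second, its ratio to $\Lambda(s)$ tends to $1$ as $q\to\infty$, uniformly in $L$. Third, for every fixed $q$ we identify the exact constant in front of $L^{-2/(q-1)}$. For binary input it is $\pi^2/24$. Fourth, we lower the constant for greedy-merge from about $16\pi e q^3$ to about $2q$, and show that linear growth in $q$ is unavoidable for that algorithm.

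## I. Introduction

Receivers and polar code constructions [2] both replace a large output alphabet by a small one, and pay for this in mutual information. Let $\mathrm{DC}(q,L)$ be the worst-case price of an optimal replacement, and put $d=q-1$. The main theorem of Kartowsky and Tal [1] states that, for $L\ge 2q$, greedy-merge loses at most $\nu(q)L^{-2/d}$, where $\nu(q)\approx16\pi e q^3$. Tal [3] proved that $\mathrm{DC}(q,L)\ge\kappa(q)L^{-2/d}$, where $\kappa(q)\approx e/(4\pi d)$.

The upper bound on $\mathrm{DC}$ has since been improved by other methods.

- A reduction to binary inputs gives $O(q)\lfloor L^{1/d}\rfloor^{-2}$ [4], [5]. In [5], the constant for binary greedy-merge is also lowered to $64$.
- Companding with $N$ levels per coordinate gives $O(N^{-2}\log^2q)$ [6]. Dirichlet sources are treated in [7].
- Divergence covers of the simplex were studied by Tang [8] and sharpened by Compton et al. [9]. The ratio covers of [9] yield $O(L^{-2/d})$ with an absolute constant, once $L$ is exponentially large in $q$. We therefore do not claim the existence of a dimension-free upper constant as new.
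- For symmetric binary-input channels, Zhao and Li [10] obtain $\pi^2/(8L^2)$.

To our knowledge, the leading constant of $\mathrm{DC}$ was not known for any $q$, nor was the true dependence of greedy-merge on $q$. Table I sets our results beside the earlier ones.

**Table I.** Earlier bounds and the results of this paper.

| Setting | Earlier | Here |
|---|---|---|
| DC, all $q$ and $L$ | bounds listed above | between $\frac12\Lambda(s)$ and $4\Lambda(s)$ |
| DC, $q\to\infty$ | $O(L^{-2/d})$ for large $L$ [9] | $(1+o(1))\Lambda(s)$, uniformly in $L$ |
| DC, fixed $q$, $L\to\infty$ | exponent [1], [3] | exact constant |
| Greedy-merge constant | $O(q^3)$ [1] | $\Theta(q)$ |

Our first result (Section III) pairs a random codebook with a hard channel built from Shtarkov's distribution [11]. Our second result (Section IV) shows that this channel is asymptotically the hardest. The matching codebook is drawn from a tilted stable law.

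Our third result (Section V) belongs to Zador's high-resolution theory [12], which Boutoille and Pagès [13] extended to Bregman divergences for a fixed source. Here the channel may vary with $L$ and may concentrate near the boundary of the simplex. We handle this by dithering, as was done in [10] for symmetric binary upgrading, together with a separate codebook for the boundary.

Our fourth result (Section VI) keeps the plan of [1] and [14] for the upper bound: restrict to light letters, then pack spheres. Its lower bound uses cubes of letters. Cube-like instances were used in [15] to bound the approximation ratio of Ward's method, the Euclidean analog of greedy-merge. Upgrading is not treated here.

## II. Framework and notation

Logarithms are natural and all alphabets are finite. Throughout,
$$q\ge2,\qquad d=q-1,\qquad s=L^{-1/d},\qquad \Lambda(s)=-\log(1-s)-s=\sum_{k\ge2}\frac{s^k}{k}.$$

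Let $\mathbb K$ be the simplex of probability vectors of length $q$. Given a channel and an input distribution, each output letter $y$ has a probability $w_y$ and a posterior vector $\mathbf y\in\mathbb K$. Every finitely supported distribution on $\mathbb K$ arises in this way.

Let $\Delta I^*$ be the minimum of $I(X;Y)-I(X;Z)$ over Markov chains $X-Y-Z$ in which $Z$ takes at most $L$ values. The *degrading cost* $\mathrm{DC}(q,L)$ is the supremum of $\Delta I^*$ over channels and input distributions.

Write $D$ for the Kullback–Leibler divergence. For a codebook $C\subset\mathbb K$, let $D(p\|C)=\min_{r\in C}D(p\|r)$. The loss $I(X;Y)-I(X;Z)$ is the expected divergence between the posteriors given $Y$ and given $Z$. Also, $\mathbb E D(P\|r)$ is minimized at $r=\mathbb EP$. Hence
$$\Delta I^*=\min_{|C|\le L}\sum_y w_yD(\mathbf y\|C).\tag{1}$$
Consequently, every random codebook with at most $L$ words satisfies
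$$\mathrm{DC}(q,L)\le\sup_{p\in\mathbb K}\mathbb E\,D(p\|C).\tag{2}$$

Merging letters $\alpha,\beta$ produces a letter whose posterior $\boldsymbol\gamma$ is the weighted mean of $\boldsymbol\alpha,\boldsymbol\beta$. The loss is
$$\delta(\alpha,\beta)=w_\alpha D(\boldsymbol\alpha\|\boldsymbol\gamma)+w_\beta D(\boldsymbol\beta\|\boldsymbol\gamma).$$
*Greedy-merge* repeatedly merges a pair of least loss until $L$ letters remain. We denote its worst-case total loss by $\mathrm{GM}(q,L)$.

The two-point logarithmic Sobolev inequality [16, Theorem A.2] states that, for $a,b\ge0$, $0<\theta<1$ and $m=\theta a+(1-\theta)b$,
$$\theta a\log a+(1-\theta)b\log b-m\log m\le\theta(1-\theta)\frac{\log\theta-\log(1-\theta)}{2\theta-1}(\sqrt a-\sqrt b)^2 ,$$
with the fraction read as $2$ at $\theta=1/2$. The logarithmic mean exceeds the geometric mean, so the coefficient is at most $\sqrt{\theta(1-\theta)}$. Summing over coordinates gives
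$$\delta(\alpha,\beta)\le\sqrt{w_\alpha w_\beta}\,\big\|\sqrt{\boldsymbol\alpha}-\sqrt{\boldsymbol\beta}\big\|_2^2 .\tag{3}$$

Finally, let $J$ be the Jeffreys distribution, $\mathrm{Dirichlet}(\frac12,\dots,\frac12)$, and set
$$V=\frac{\pi^{q/2}}{\Gamma(q/2)},\qquad\omega=\frac{\pi^{d/2}}{\Gamma(1+d/2)},\qquad K=\frac V\omega .$$
Here $V$ is the normalizing constant of $J$, and $\omega$ is the volume of the unit ball of $\mathbb R^d$. We have $K=\pi/2$ for $d=1$, $K\ge2$ for $d\ge2$, and $K=O(\sqrt d)$.

## III. Bounds on the degrading cost for all alphabet sizes

### A. Main result

**Theorem 1.** *For all $q\ge2$ and $L\ge2$,*
$$\tfrac12\Lambda(s)\le\mathrm{DC}(q,L)\le2\log\frac1{1-s^2}\le4\Lambda(s).$$

In particular, $\frac14L^{-2/d}\le\mathrm{DC}(q,L)\le2.31\,L^{-2/d}$ whenever $L\ge2^d$. We prove one lemma for each direction.

### B. A random codebook

Divergence balls have the least Jeffreys measure when they are centered at a vertex.

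**Lemma 2.** *Let $R\sim J$. For all $p\in\mathbb K$ and $t>0$,*
$$\mathbb P\big(D(p\|R)\le t\big)\ge\mathbb P(R_1\ge e^{-t})\ge(1-e^{-t})^{d/2}/K.\tag{4}$$
*If $d\ge2$, then also $\mathbb P(R_1\ge e^{-t})\ge(1-e^{-t/2})^{d/2}$.*

*Proof.* We begin with the binary divergence $d_{\rm KL}$. Let $B=\cos^2\varphi$, with $\varphi$ uniform on $[0,\pi/2]$, and let $0<\theta<1$. The event $d_{\rm KL}(\theta\|B)\le t$ is an interval $\varphi_1\le\varphi\le\varphi_2$. The values $b_i=\cos^2\varphi_i$ satisfy $b_2<\theta<b_1$ and $d_{\rm KL}(\theta\|b_i)=t$. Put
$$\rho=\cos(\varphi_2-\varphi_1)=\sqrt{b_1b_2}+\sqrt{(1-b_1)(1-b_2)},\qquad\tau=\sqrt{b_1b_2}/\rho .$$
Direct substitution gives $d_{\rm KL}(\tau\|b_1)+d_{\rm KL}(\tau\|b_2)=-2\log\rho$. The first term is at least $t$ if $\tau\le\theta$, and the second is at least $t$ if $\tau\ge\theta$. Hence $\varphi_2-\varphi_1\ge\arccos e^{-t/2}$. The right side is the length of the interval on which $d_{\rm KL}(1\|B)\le t$. Thus $d_{\rm KL}(\theta\|B)$ is stochastically smaller than $d_{\rm KL}(1\|B)$.

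Now suppose $p$ has two positive entries, say $p_1$ and $p_2$. Let a bar denote the vector obtained by adding these two coordinates together. The chain rule gives
$$D(p\|R)=D(\bar p\|\bar R)+(p_1+p_2)\,d_{\rm KL}\Big(\frac{p_1}{p_1+p_2}\Big\|\frac{R_1}{R_1+R_2}\Big).$$
The last ratio is distributed as $B$ and is independent of $\bar R$. So moving the mass $p_2$ onto the first coordinate stochastically increases $D(p\|R)$. Repeating this leads to a vertex, which proves the first inequality in (4).

The variable $1-R_1$ has density $\frac{d}{2K}u^{d/2-1}(1-u)^{-1/2}$. Dropping the last factor gives the second inequality.

Finally, $\sqrt{R_1}$ has density proportional to $(1-y)^{d/2-1}(1+y)^{d/2-1}$. For $d\ge2$ the second factor is non-decreasing, so $\mathbb P(\sqrt{R_1}\ge y)\ge(1-y)^{d/2}$. ∎

### C. A hard channel

**Lemma 3.** *For $L\ge2$, let $n^*=q(1-s)/s^2$ and $\theta=n^*/\lceil n^*\rceil$. Then $\theta\ge1/2$, and*
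$$\mathrm{DC}(q,L)\ge\frac dq\max\Big\{\big(1-(1-\theta)^2\big)\Lambda(s),\ \Lambda(s)-\log2\Big\}.$$

*Proof.* Fix an integer $n\ge1$. Take as output letters the vectors $k$ of $q$ non-negative integers with sum $n$. Letter $k$ has posterior $k/n$ and probability
$$w_k=\frac1{S_n}\binom n{k_1,\dots,k_q}\prod_x(k_x/n)^{k_x},$$
where the normalizer $S_n$ is Shtarkov's sum [11].

By the multinomial theorem, $\sum_kw_ke^{-nD(k/n\|r)}=1/S_n$ for every $r\in\mathbb K$. Summing over an optimal codebook in (1) and applying Jensen's inequality gives $e^{-n\Delta I^*}\le L/S_n$. That is,
$$\mathrm{DC}(q,L)\ge\tfrac1n\log(S_n/L).\tag{5}$$

We evaluate $S_n$ by the standard generating function method (see [17]). If $z=Te^{-T}$ with $0\le T<1$, then
$$\sum_{k\ge0}\frac{k^kz^k}{k!}=\frac1{1-T}.\tag{6}$$
Thus $S_nn^n/n!$ is the coefficient of $z^n$ in $(1-T)^{-q}$. By Lagrange inversion, it is also the coefficient of $T^n$ in $(1-T)^{-d}e^{nT}$. Therefore
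$$S_n=\sum_{j=0}^n\binom nj\frac{d(d+1)\cdots(d+j-1)}{n^j}=\mathbb E(1+G/n)^n,$$
where $G$ is a Gamma variable with shape $d$ and scale $1$.

Put $g=1/s$. The divergence of the law of $gG$ from that of $G$ is $d(g-1-\log g)=d(g-1)-\log L$. Changing measure and applying Jensen's inequality yields
$$\log(S_n/L)\ge n\,\mathbb E\log(1+gG/n)-d(g-1).$$
Since $\mathbb EG=d$ and $\mathbb EG^2=dq$, Cauchy–Schwarz gives $\mathbb E\frac G{1+vG}\ge\frac d{1+qv}$ for $v\ge0$. Integrating over $0\le v\le g/n$ and using (5), we get
$$\mathrm{DC}(q,L)\ge\frac dq\,f(qg/n),\qquad f(u)=\log(1+u)-(1-s)u .$$

The function $f$ is maximal at $u^*=s/(1-s)$, where it equals $\Lambda(s)$. Choose $n=\lceil n^*\rceil$, so that $qg/n=\theta u^*$. We have $n^*\ge d(g-1)\ge\log L>1/2$, and hence $\theta\ge1/2$. Clearly $f(\theta u^*)\ge f(u^*)+\log\theta$, which gives the second bound.

For the first bound, note that $f'$ is convex and vanishes at $u^*$. Hence
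$$f(u^*)-f(\theta u^*)=(1-\theta)\int_0^{u^*}f'\big(u^*-(1-\theta)v\big)\,dv\le(1-\theta)^2f(u^*).\qquad∎$$

*Proof of Theorem 1.* For $q=2$, the number $n^*=2L(L-1)$ is an integer, so Lemma 3 gives $\Lambda(s)/2$. For $q\ge3$ it gives at least $\frac23\cdot\frac34\Lambda(s)$. The last inequality of the theorem follows by keeping only the even terms in the series of $\Lambda$. It remains to prove the middle inequality.

Let $q\ge3$, and let $C$ consist of $L$ independent words drawn from $J$. By Lemma 2, $D(p\|C)$ is stochastically smaller than the minimum $\tau$ of $L$ independent variables with distribution function $F(t)=(1-e^{-t/2})^{d/2}$. The density of $F$ is log-concave, so $H=-\log(1-F)$ is convex. Moreover, $H(\tau)$ is exponential with mean $1/L$. Hence $F(\mathbb E\tau)\le H(\mathbb E\tau)\le1/L$, and so
$$\mathbb E\,D(p\|C)\le2\log\frac1{1-L^{-2/d}}\qquad\text{for all }p\in\mathbb K.\tag{7}$$
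Now apply (2).

For $q=2$, we argue as in the symmetric case [10]. Divide the quarter circle on which the vectors $\sqrt{\mathbf y}$ lie into $L$ equal arcs, and merge the letters within each arc. By concavity of entropy, the loss in an arc can only grow if its mass is moved to the two endpoints with the mean preserved. By (3), the total loss is then at most $\frac12(\pi/2L)^2\le2s^2$. ∎

## IV. The degrading cost for large input alphabets

### A. Main result

**Theorem 4.** *As $q\to\infty$, uniformly over all $L\ge2$,*
$$\mathrm{DC}(q,L)=\Big(1+O\Big(\frac1{\log q}\Big)\Big)\Big(\log\frac1{1-L^{-1/(q-1)}}-L^{-1/(q-1)}\Big).$$
*For $L\ge2^{q-1}$, the relative error is $O(q^{-1/2})$. The implied constants are absolute.*

For example, with one bit per input letter, $\mathrm{DC}(q,2^q)\to\log2-\frac12$.

When $s$ is small, the bound (4) is too weak by a factor of two in distortion, so we need a better distribution for the codewords.

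### B. A stable law

There is a totally skewed $1$-stable variable $\xi$ with $\mathbb Ee^{-k\xi}=k^k$ for all real $k\ge0$ [18, Proposition 1.2.12], where $0^0=1$. Let $P_0$ be the law of $U=e^{-\xi-1}$. Its moments are $(k/e)^k$. So for every real $k\ge0$,
$$dP_k(u)=(eu/k)^k\,dP_0(u)$$
is a probability measure. These moments are what make $P_0$ dual to the channel of Lemma 3. Compare [19], where Shtarkov's distribution is written as a mixture with possibly signed weights.

Define $\phi(k)=(k+1)^{k+1}/(ek^k)-k$. The following estimates are proved in the Appendix. Terms carrying the factor $k$ are read as zero when $k=0$.

**Lemma 5.** *For $k\ge0$ we have $1/e\le\phi(k)\le1/2$ and $|k\phi'(k)|\le1/2$. Under $P_k$, for $0\le a\le1$,*
$$\mathbb EU=k+\phi(k),\qquad\operatorname{Var}(aU-k\log U)\le7+2(1-a)^2k .$$
*If $k>0$, then $\log U$ has mean $\log k$ and variance $1/k$.*

### C. The measure of a divergence ball

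**Lemma 6.** *For every $0<\sigma<1$ there is a random vector $R\in\mathbb K$ such that, for all $p\in\mathbb K$,*
$$\mathbb P\Big(D(p\|R)\le\Lambda(\sigma)+\frac{13\sigma^2}{(1-\sigma)\sqrt q}\Big)\ge\frac{\sqrt{1-\sigma}}{10}\,\sigma^{d}e^{-9\sqrt q}.$$

*Proof.* Let $t=\Lambda(\sigma)$ and $a=e^{-t}=(1-\sigma)e^\sigma$. By (6) with $T=1-\sigma$, we have $\int e^{au}dP_0(u)=1/\sigma$. Let $U_1,\dots,U_q$ be independent with law $\sigma e^{au}dP_0(u)$, and call their joint law $\mathbb Q$. Set $R_x=U_x/\Sigma$, where $\Sigma=\sum_xU_x$. The law of $R$ does not depend on $p$.

*Change of measure.* Fix $p$. For $\lambda>0$, put $k_x=\lambda p_x$ and $\mathbb P_\lambda=\prod_xP_{k_x}$, and define
$$\Theta_\lambda=\sum_x\big(aU_x-k_x-k_x\log(U_x/k_x)\big).$$
Then
$$\frac{d\mathbb Q}{d\mathbb P_\lambda}=\sigma^qe^{\Theta_\lambda},\qquad D(p\|R)\le t+\frac{\Theta_\lambda}\lambda.\tag{8}$$
The identity is immediate from the densities. For the inequality, write
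$$\lambda D(p\|R)=-\sum_xk_x\log(U_x/k_x)+\lambda\log(a\Sigma/\lambda)+\lambda t$$
and use $\log y\le y-1$.

*Choice of $\lambda$.* By Lemma 5, the mean of $\Theta_\lambda$ under $\mathbb P_\lambda$ is
$$m(\lambda)=a\sum_x\phi(\lambda p_x)-(1-a)\lambda .$$
This function is continuous, positive near $0$ and eventually negative. Let $\lambda_0$ be a zero. Since
$$\frac{1-a}a=\frac{e^{-\sigma}-1+\sigma}{1-\sigma}\le\frac{\sigma^2}{2(1-\sigma)},$$
the bounds on $\phi$ give
$$(1-a)\lambda_0\le\frac q2,\qquad\lambda_0\ge\frac{2q(1-\sigma)}{e\sigma^2}.\tag{9}$$

Consider $\lambda$ in the window $\lambda_0\le\lambda\le\lambda_0e^{1/\sqrt q}$. There $(1-a)\lambda\le3q/2$. Lemma 5 gives $|\lambda m'(\lambda)|\le2q$, and hence $|m(\lambda)|\le2\sqrt q$. It also gives $\operatorname{Var}\Theta_\lambda\le10q$. By Chebyshev's inequality, $\mathbb P_\lambda(|\Theta_\lambda|>9\sqrt q)\le10/49<1/4$.

*Disjoint events.* One value of $\lambda$ would give only the power $\sigma^q$. To gain a factor $1/\sigma$, we use many values. Let
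$$\Xi=\sum_{x:\,p_x>0}p_x\log(U_x/p_x).$$
Under $\mathbb P_\lambda$ it has mean $\log\lambda$ and variance $1/\lambda\le1/\lambda_0$. So for $\lambda$ in the window, the event
$$E_\lambda=\big\{|\Theta_\lambda|\le9\sqrt q,\ \ |\Xi-\log\lambda|<2/\sqrt{\lambda_0}\big\}$$
has $\mathbb P_\lambda$-probability at least $1/2$. By (8), $\mathbb Q(E_\lambda)\ge\frac12\sigma^qe^{-9\sqrt q}$. By (8) and (9), on $E_\lambda$ we have
$$D(p\|R)\le t+\frac{9\sqrt q}{\lambda_0}\le t+\frac{13\sigma^2}{(1-\sigma)\sqrt q}.$$

Take $\log\lambda=\log\lambda_0+4j/\sqrt{\lambda_0}$ for the integers $0\le j\le\frac14\sqrt{\lambda_0/q}$. These values lie in the window. Their events are disjoint, because $\Xi$ does not depend on $\lambda$. By (9), their number is at least $\sqrt{1-\sigma}/(5\sigma)$. Adding the probabilities proves the lemma. ∎

*Proof of Theorem 4.* Let $q$ be large. We distinguish two cases.

*Case 1: $1-s\ge q^{-1/4}$.* In Lemma 3 we have $1-\theta\le1/n^*\le q^{-3/4}$. Hence $\mathrm{DC}(q,L)\ge(1-O(1/q))\Lambda(s)$.

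For the upper bound, put
$$\sigma=se^{10\sqrt q/d},\qquad\eta=\frac{s^2}{(1-s)\sqrt q}.$$
Then $\sigma-s=O(s/\sqrt q)$ and $1-\sigma\ge(1-s)/2$. Since $\Lambda'(u)=u/(1-u)$, the radius in Lemma 6 is $\Lambda(s)+O(\eta)$. The probability in Lemma 6 is at least $\frac1{10}\sqrt{1-\sigma}\,e^{\sqrt q}/L\ge q/L$.

Draw $\lceil L/2\rceil$ words as in Lemma 6 and $\lfloor L/2\rfloor$ words from $J$, all independently. For a given $p$, the first group misses the ball with probability at most $e^{-q/2}$. In that event we use the second group. We have $\lfloor L/2\rfloor\ge2$ and $\lfloor L/2\rfloor^{-1/d}\le3^{1/d}s\le\sigma$. So by (7), the second group has expected divergence at most $2\sigma^2/(1-\sigma)=O(\sqrt q\,\eta)$.

By (2), $\mathrm{DC}(q,L)\le\Lambda(s)+O(\eta)$. As $\Lambda(s)\ge s^2/2$, the relative error is $O\big(1/((1-s)\sqrt q)\big)$. This is $O(q^{-1/4})$ in general, and $O(q^{-1/2})$ if $s\le1/2$.

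*Case 2: $1-s<q^{-1/4}$.* Now $\Lambda(s)\ge\frac14\log q-1$. Lemma 3 gives $\mathrm{DC}(q,L)\ge\frac dq(\Lambda(s)-\log2)$. It thus suffices to prove that $\mathrm{DC}(q,L)\le\Lambda(s)+O(1)$.

Let $q'=\lceil\log L\rceil+1$, which is at most $q$ in this case. Partition the input alphabet into $q'$ blocks of size at most $\lceil q/q'\rceil$, and let $X'$ be the block containing $X$. For any $Z$ obtained from $Y$,
$$I(X;Y)-I(X;Z)=I(X;Y|Z)\le I(X';Y|Z)+\log\lceil q/q'\rceil .$$
Since $L^{-2/(q'-1)}\le1/e$, Theorem 1 gives $\mathrm{DC}(q',L)<1$. Hence $\mathrm{DC}(q,L)\le\log(q/\log L)+2$. On the other hand, $1-s\le(\log L)/d$, so $\Lambda(s)\ge\log(d/\log L)-1$. ∎

## V. The degrading cost for large output alphabets

### A. Main result

Zador's constant is
$$\zeta_d=\inf_{m\ge1}\ m^{2/d}\min_{|C|\le m}\int_{[0,1]^d}\operatorname{dist}(x,C)^2\,dx .$$
It is positive, with $\zeta_1=1/12$ and $\zeta_2=5/(18\sqrt3)$ [12, Sections 6 and 8].

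**Theorem 7.** *For every $q\ge2$,*
$$\lim_{L\to\infty}L^{2/d}\,\mathrm{DC}(q,L)=c(q):=\frac{\zeta_d}2\Big(\frac{\pi^{q/2}}{\Gamma(q/2)}\Big)^{2/d}.$$

Thus $c(2)=\pi^2/24$ and $c(3)=5\pi/(18\sqrt3)$. By Theorem 4, $c(q)\to1/2$.

### B. Euclidean charts

**Lemma 8.** *Let $0<\varepsilon<1/4$. There are finitely many disjoint open convex sets $O_i$ in the interior of $\mathbb K$, affine coordinate maps $T_i$ into $\mathbb R^d$, and compact sets $A_i\subset O_i$ with the following properties.*

*(a) For $p,r\in O_i$, the divergence $D(p\|r)$ is within a factor $e^{\pm\varepsilon}$ of $\frac12\|T_ip-T_ir\|_2^2$.*

*(b) Each $T_iA_i$ is an axis-parallel cube. If $v_i$ is its volume and $v=\sum_iv_i$, then $|v/V-1|\le2\varepsilon$ and $J(\bigcup_iA_i)\ge1-\varepsilon$.*

*Proof.* Use the coordinates $p_1,\dots,p_d$. The Hessian $H(p)$ of $\sum_xp_x\log p_x$ is continuous and positive definite in the interior, with determinant $1/\prod_xp_x$. So $J$ has density $\sqrt{\det H}/V$.

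Choose finitely many disjoint open boxes, with closures in the interior and total $J$-measure above $1-\varepsilon/2$. Take them so small that on each box $e^{-\varepsilon/d}H_0\preceq H\preceq e^{\varepsilon/d}H_0$ for some constant matrix $H_0$. Map the box by $H_0^{1/2}$. Taylor's formula then gives (a) on the box, and volume in the image is within a factor $e^{\pm\varepsilon/2}$ of $V$ times $J$-measure.

Fill the images by finitely many disjoint closed cubes, missing $J$-measure less than $\varepsilon/2$ in total. Their preimages are the $A_i$. The preimages of slightly larger disjoint open cubes are the $O_i$. ∎

*Proof of Theorem 7.* Fix a small $\varepsilon$ and the charts of Lemma 8.

*Lower bound.* By Pinsker's inequality, there is $t_0>0$ such that $D(p\|r)>t_0$ whenever $p\in A_i$ and $r\notin O_i$. Fix a finite set $C_0$ with $D(p\|C_0)\le t_0$ on $\bigcup_iA_i$.

Given a codebook $C$ of at most $L$ words, let $L_i$ be the number of words of $C\cup C_0$ in $O_i$. The word of $C\cup C_0$ nearest to a point of $A_i$ lies in $O_i$. Give the cube $T_iA_i$ mass $v_i/v$, spread uniformly. By (a), the definition of $\zeta_d$, and convexity of $u^{-2/d}$, the average of $D(p\|C)$ is at least
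$$\frac{e^{-\varepsilon}\zeta_d}2\sum_i\frac{v_i}v\Big(\frac{v_i}{L_i}\Big)^{2/d}\ge\frac{e^{-\varepsilon}\zeta_d}2\Big(\frac v{L+|C_0|}\Big)^{2/d}.$$

The squared Euclidean distances used here are Lipschitz on the cubes, uniformly in $C$. So replacing the uniform distributions by sufficiently fine finite grids changes the bound by $o(L^{-2/d})$. This defines a channel. By (1), letting $L\to\infty$ and then $\varepsilon\to0$ shows that the lower limit is at least $c(q)$.

*Upper bound.* We build a random codebook in two parts.

Choose $m$ and a set $C_*\subset[0,1]^d$ of at most $m$ points that attain $\zeta_d$ up to a factor $e^\varepsilon$. Define $h$ by $mvh^{-d}=(1-2\sqrt\varepsilon)L$. Consider the periodic set $h(C_*+\mathbb Z^d+u)$, where $u$ is uniform on $[0,1]^d$. Every fixed point is within $h\sqrt d$ of this set, and its expected squared distance is at most $e^\varepsilon\zeta_dh^2m^{-2/d}$.

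For each $i$, keep the points within $h\sqrt d$ of $T_iA_i$ and map them back by $T_i^{-1}$. For large $L$ they lie in $O_i$, and their total number is at most $(1-2\sqrt\varepsilon+o(1))L$. For $p\in\bigcup_iA_i$, this part gives
$$\mathbb E\,D(p\|C)\le\frac{e^{2\varepsilon}\zeta_d}2\Big(\frac v{(1-2\sqrt\varepsilon)L}\Big)^{2/d}.\tag{10}$$

The second part serves the remaining points. The closure of $\mathbb K\setminus\bigcup_iA_i$ has a neighborhood $\mathcal N$ with $J(\mathcal N)\le2\varepsilon$. By Pinsker's inequality, there is $0<t_1\le1$ such that $D(p\|r)\le t_1$ and $p\notin\bigcup_iA_i$ imply $r\in\mathcal N$.

Add $n=\lfloor\sqrt\varepsilon L\rfloor$ independent words drawn from $J$ conditioned on $\mathcal N$. Add also the uniform vector, which ensures $D(p\|C)\le\log q$. Let $p\notin\bigcup_iA_i$. By (4), each random word is within divergence $t\le t_1$ of $p$ with probability at least $(t/2)^{d/2}/(2\varepsilon K)$. Therefore
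$$\mathbb E\,D(p\|C)\le\int_0^\infty\exp\Big(-\frac{n(t/2)^{d/2}}{2\varepsilon K}\Big)dt+e^{-\Omega(n)}\log q=\big(O(\varepsilon^{1/d})+o(1)\big)L^{-2/d}.$$
The constant in $O(\varepsilon^{1/d})$ depends only on $q$. So for small $\varepsilon$ and large $L$, this is below the right side of (10).

For large $L$ the codebook has at most $L$ words. Apply (2), and let $L\to\infty$ and then $\varepsilon\to0$. ∎

## VI. The constant of greedy-merge

### A. Main result

**Theorem 9.** *For all $q\ge2$ and $L\ge1$,*
$$\mathrm{GM}(q,L)\le\tilde\nu(q)L^{-2/d},\qquad\tilde\nu(q)=2(q+1)\Big(\frac{(q+1)K}2\Big)^{2/d}=2q+O(\log q).$$
*Conversely, for every $q\ge2$,*
$$\liminf_{L\to\infty}L^{2/d}\,\mathrm{GM}(q,L)\ge\frac{q-1}{72}.$$
*Both statements hold for every tie-breaking rule.*

For binary input, $\tilde\nu(2)<33.4$, compared with about $1267$ in [1] and $64$ in [5]. Since $c(q)\to1/2$, the worst-case loss of greedy-merge for large $L$ exceeds the degrading cost by a factor of order $q$. We do not determine the best coefficient of $q$.

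### B. A cheap pair

**Lemma 10.** *Among any $n\ge2$ output letters there is a pair with*
$$\delta(\alpha,\beta)\le\frac2d\,\tilde\nu(q)\,n^{-1-2/d}.$$

*Proof.* Put $x=2n/(d+2)$. The claimed bound equals $\frac{4(d+2)}{dn}(K/x)^{2/d}$.

If $x\le1$, this is at least $4/n$. By (3), merging the two lightest letters costs at most $2/(n-1)\le4/n$.

Otherwise, take the $m=\lceil x\rceil\ge2$ lightest letters. Each has probability at most $1/(n-m+1)\le(d+2)/(dn)$. The square roots of their posteriors are unit vectors with non-negative entries. Let $2\rho\le\pi/2$ be the least angle between two of them.

The $2m$ open caps of angular radius $\rho$ about these vectors and their negatives are disjoint. A squared coordinate of a uniformly random unit vector in $\mathbb R^q$ is distributed as $R_1$ in Lemma 2. So by (4), each pair of opposite caps has normalized measure at least $\sin^d\rho/K$. It follows that the closest two vectors are at squared distance $4\sin^2\rho\le4(K/m)^{2/d}$. Now apply (3). ∎

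### C. Interleaved cubes

The bad channel consists of $L$ cubes with $2^d$ letters each. Greedy-merge collapses them one direction at a time, and pays about the same amount for each of the $d$ directions.

*Proof of Theorem 9.* For the upper bound, sum Lemma 10 over $n>L$ and use $\sum_{n>L}n^{-1-2/d}\le\frac d2L^{-2/d}$.

The lower bound for $q=2$ follows from Theorem 7. Assume therefore that $q\ge3$, and fix the charts of Lemma 8. Define
$$\ell=\frac13\Big(\frac v{2\omega L}\Big)^{1/d},\qquad\ell_j=\ell e^{-2\varepsilon j}\quad(0\le j\le d).$$
An *offset of level $j$* is a vector $\frac12\sum_{a\le j}\pm\ell_ae_a$, where $e_1,\dots,e_d$ is the standard basis. The only offset of level $0$ is zero.

Let $\mathcal F$ be the set of differences of two offsets whose levels are equal or adjacent. Equal levels contribute at most $3^d$ vectors. Levels $j$ and $j-1$ contribute $2\cdot3^{j-1}$ vectors. Hence $|\mathcal F|<2\cdot3^d$.

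In each cube $T_iA_i$, choose a maximal set of *centers* such that distinct centers satisfy $\operatorname{dist}(c-c',\mathcal F)>\ell$. By maximality, the balls of radius $\ell$ about the points of $c+\mathcal F$, over all centers $c$, cover the cube. The total number of centers is thus at least $v/(2\cdot3^d\omega\ell^d)=L$. Keep exactly $L$ of them.

A *node of level $j$* is a center plus an offset of level $j$, mapped back by $T_i^{-1}$ and given probability $2^{-j}/L$. Two nodes of level $j$ are *siblings* if they share a center and differ only in their last sign. Merging siblings produces a node of level $j-1$. For large $L$, all nodes lie in their sets $O_i$. Nodes in different charts are then separated in $\|\cdot\|_1$ by a positive constant that does not depend on $L$.

The letters of our channel are the nodes of level $d$. We claim that greedy-merge merges all siblings of level $d$, then all siblings of level $d-1$, and so on.

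Suppose it has done so up to some moment during level $j$, and put $w=2^{-j}/L$. The current letters are sibling pairs of level $j$ and nodes of level $j-1$. By Lemma 8(a), the loss of merging two letters in one chart is within a factor $e^{\pm\varepsilon}$ of
$$\frac12\cdot\frac{w_\alpha w_\beta}{w_\alpha+w_\beta}\,\|T_i\boldsymbol\alpha-T_i\boldsymbol\beta\|_2^2 .$$
A sibling pair therefore costs at most $e^\varepsilon w\ell_j^2/4$.

Any other pair in one chart is at distance at least $\ell_{j-1}$. Indeed, if the two letters share a center, they differ in a sign of index below $j$. If they do not, their distance exceeds $\ell$ by the choice of centers. Such a pair costs at least
$$e^{-\varepsilon}w\ell_{j-1}^2/4=e^{3\varepsilon}w\ell_j^2/4 .$$
By Pinsker's inequality, a pair from different charts costs at least a fixed positive multiple of $w$. Since $\ell\to0$, this exceeds the cost of a sibling pair for large $L$. So every cheapest pair is a sibling pair of level $j$, and the claim follows by induction.

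Level $j$ involves $2^{j-1}L$ merges, with total loss at least $e^{-\varepsilon}\ell_j^2/8$. The algorithm stops when level $1$ is finished. Hence
$$\mathrm{GM}(q,L)\ge e^{-(4d+1)\varepsilon}\,\frac{d\ell^2}8=e^{-(4d+1)\varepsilon}\,\frac d{72}\Big(\frac v{2\omega}\Big)^{2/d}L^{-2/d}.$$
Let $L\to\infty$ and then $\varepsilon\to0$. Since $v/\omega\to K\ge2$, the theorem follows. ∎

## Appendix: Proof of Lemma 5

We have $\log(k+\phi(k))=\int_0^1\log(k+u)\,du$. The integrand is concave in $u$ and convex in $\log u$. Jensen's inequality, applied in both ways, gives $1/e\le\phi(k)\le1/2$.

For $k>0$, differentiation gives $1+\phi'(k)=(k+\phi(k))\log(1+1/k)$. Thus
$$k\phi'(k)=\phi(k)\,k\log(1+1/k)-k\big(1-k\log(1+1/k)\big).$$
Both terms lie in $[0,1/2]$, so $|k\phi'(k)|\le1/2$.

Under $P_k$,
$$\mathbb EU^b=(k+b)^{k+b}e^{-b}k^{-k}\qquad(b\ge-k).$$
Taking $b=1$ gives the mean of $U$. For $k>0$, differentiating the logarithm at $b=0$ gives the mean and variance of $\log U$. Differentiating at $b=1$ gives $\mathbb E[U\log U]=\mathbb EU\cdot\log(k+1)$, and hence $\operatorname{Cov}(U,\log U)=1+\phi'(k)$.

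Taking $b=2$ gives $\mathbb EU^2=(k+\phi(k))(k+1+\phi(k+1))$. Put $\Delta=\phi(k+1)-\phi(k)$. The bounds above give $|\Delta|\le1/2$ and $k|\Delta|\le1/2$. Therefore
$$\operatorname{Var}U=(k+\phi(k))(1+\Delta)\le k+\tfrac54,$$
and
$$\operatorname{Var}(U-k\log U)\le k+\tfrac54-2k\big(1+\phi'(k)\big)+k\le\tfrac94 .$$
Finally, write $aU-k\log U=(U-k\log U)-(1-a)U$. Its variance is at most
$$\tfrac92+2(1-a)^2\big(k+\tfrac54\big)\le7+2(1-a)^2k.\qquad∎$$
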